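# The Arinkin–Borodin theorem by exchanging two basis vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arinkin and Borodin proved that two moduli spaces of difference connections are open subsets of Sakai surfaces, and that a modification of bundles acts on them by the difference Painlevé equations dPV and dPVI. We give a short proof of both cases together, with all computations included. In a suitable frame the modification exchanges the two basis vectors and divides one of them by a fixed quadratic polynomial. The Painlevé equations can then be read off from the determinant and trace of one matrix.

## 1. The theorem and its history

### Setting

We work over $\mathbb C$ and put $\sigma(z)=z+1$. A *d-connection* on a rank 2 bundle $L$ on $\mathbb P^1$ is a rational map $A:L\dashrightarrow\sigma^*L$. In a frame it is a matrix, and a change of frame $R$ replaces this matrix by $R(z+1)^{-1}A(z)R(z)$.

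Fix parameters $\theta=(a_1,\dots,a_{2n};\rho_1,\rho_2,d_1,d_2)$ of one of two kinds.

- **Case V:** $n=2$, and $\rho_1,\rho_2$ are distinct and nonzero.
- **Case VI:** $n=3$, $\rho_1=\rho_2=1$, and $d_1\ne d_2$.

The case $\rho_1=\rho_2=\rho\neq0$ reduces to Case VI on dividing $A$ by $\rho$. As in [AB], assume
$$
d_1+d_2+\sum_i a_i=1,\qquad a_i-a_k\notin\mathbb Z\ \ (i\ne k),\qquad d_j+\sum_{i\in I}a_i\notin\mathbb Z
\tag{1}
$$
for $j=1,2$ and all $I\subset\{1,\dots,2n\}$. Put
$$
\lambda_j=\rho_j(z^n+d_jz^{n-1}),\quad \Delta=\rho_1\rho_2\prod_{i}(z-a_i),\quad \Delta_+=\prod_{i>n}(z-a_i),\quad \mu_j=d_j+\sum_{i>n}a_i .
$$

A d-connection has *type $\theta$* if:

1. $A$ is regular on $\mathbb C$, and there $\det A$ is a unit times $\Delta$;
2. in some frame near $\infty$, its matrix is $\operatorname{diag}(\lambda_1,\lambda_2)+O(z^{n-2})$.

For a family, condition 2 is imposed locally on the base. Let $M_\theta$ be the coarse moduli space.

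We shall see that $L\cong\mathcal O\oplus\mathcal O(-1)$. Thus $L$ has a *standard frame*: a frame $(e_1,e_2)$ over $\mathbb C$ such that $(e_1,e_2/z)$ is a frame at $\infty$. In a standard frame
$$
A=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad \gamma\ne0,\quad \deg\gamma\le1 .
$$
Let $q\in\mathbb P^1$ be the zero of $\gamma$, with $q=\infty$ if $\gamma$ is constant. Let $p=\alpha(q)/\Delta_+(q)$.

Define a surface $K$ as follows. Blow up $\mathbb P^1_q\times\mathbb P^1_p$ at
$$
(a_i,0)\ \ (i\le n),\qquad (a_i,\infty)\ \ (i>n),\qquad (\infty,\rho_j)\ \ (j=1,2).
$$
Let $E_j$ be the exceptional curve over $(\infty,\rho_j)$. In Case VI this is a single point, blown up once, and $E_1=E_2$. Then blow up the point $(1/q:p-\rho_j)=(1:\rho_j\mu_j)$ of $E_j$, for $j=1,2$.

Let $\partial\subset K$ be the union of the proper transforms of $\{p=0\}$, $\{p=\infty\}$, $\{q=\infty\}$, $E_1$ and $E_2$. The *Sakai surface* $S_\theta$ is $K$ in Case V. In Case VI it is $K$ with the proper transform of $\{q=\infty\}$ contracted.

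Finally, let $\theta'$ be obtained from $\theta$ by lowering $a_1,a_2$ by $1$ and raising $d_1,d_2$ by $1$. Call $\theta$ *resonant* if we are in Case VI and $d_1-d_2\in\mathbb Z$.

**Theorem** (Arinkin–Borodin [AB, Theorems A, B, E, F]).

**(a)** *The coordinates $(q,p)$ lift to an isomorphism $M_\theta\cong K\setminus\partial$.*

**(b)** *There is an isomorphism $\Phi:M_\theta\to M_{\theta'}$ that takes each d-connection to a rationally isomorphic one. It extends to an isomorphism $S_\theta\to S_{\theta'}$.*

**(c)** *Put $q'=q\circ\Phi$ and $p'=p\circ\Phi$. In Case V,*
$$
\begin{aligned}
q'+q&=a_3+a_4+\sum_{j=1,2}\frac{\rho_j(d_j+a_3+a_4)}{p-\rho_j},\\
p'p&=\rho_1\rho_2\,\frac{(q'-a_1+1)(q'-a_2+1)}{(q'-a_3)(q'-a_4)}.
\end{aligned}
\tag{dPV}
$$
*In Case VI, with $k_j=d_j+a_1+a_2-1$ and $c_j=\prod_{i=4}^6(k_j+a_i)\big/(d_j-d_{3-j})$,*
$$
\begin{aligned}
q'&=(p-1)(q+1-a_1-a_2)+pa_3+\sum_{j=1,2}\frac{c_j\,p}{q+\frac{pk_j+a_3}{p-1}},\\
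p'p&=\frac{(q'-a_1+1)(q'-a_2+1)}{(q'-a_4)(q'-a_5)(q'-a_6)}\,\big((p-1)(q'-q)+q'-a_3\big).
\end{aligned}
\tag{dPVI}
$$

**(d)** *Suppose $\theta$ is not resonant. Then $\Phi(L,A)$ is the only d-connection of type $\theta'$ rationally isomorphic to $(L,A)$. Moreover, condition 2 is equivalent to the existence of a formal frame at $\infty$ in which the matrix is exactly $\operatorname{diag}(\lambda_1,\lambda_2)$.*

The introduction of [AB] uses condition 2, while their Definition 2.3 uses the exact formal version. They do not exclude resonance. Parts (a)–(c) hold for resonant parameters too, but we show in §6 that both assertions of (d) can then fail. Theorems C and D of [AB], on the differential equation PVI, are separate results and are not treated here.

### Previous proofs

Borodin [Bo] constructed the isomonodromy transformations as birational maps, and Sakai [S] classified the surfaces. In [AB], part (a) is proved by solving polynomial equations for the entries of a normal form. Part (c) is proved by solving a second system for an unknown gauge matrix and substituting the result. These computations are largely omitted, and Case VI is treated by analogy.

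There are several later approaches.

- Dzhamay [D] derives dPV by factoring the matrix and computing the residues of the matrix and its inverse in coordinates. Ormerod and Rains [OR] use factorizations for discrete Garnier systems.
- The shortest derivations of such equations that I know use the compatibility of two scalar contiguity relations. See Noumi–Tsujimoto–Yamada [NTY], Nagao–Yamada [NY] and, for the additive equations, Nagao [N]. They give the birational formulas, rather than the identification of the whole moduli space.
- Rains [R] develops a much more general theory of such moduli spaces, using sheaves on noncommutative surfaces.

### What is new

The contribution is the proof, which makes two simplifications.

1. **No gauge matrix has to be found.** We choose the frame so that the second column of $A$ is divisible by $u=(z-a_1)(z-a_2)$. Then $\Phi$ is
$$
\begin{pmatrix}\alpha&ub\\ \gamma&ug\end{pmatrix}\longmapsto
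\begin{pmatrix}u(z+1)\,g&u(z+1)\,\gamma\\ b&\alpha\end{pmatrix}.
$$
So $q,p,q',p'$ are all visible in one matrix. There is no compatibility equation or refactorization to solve, and we never need the full matrix as a function of $q$ and $p$.

2. **One identity replaces the eliminations.** In both cases the condition at infinity becomes a single trace condition. Identity (2) below then gives the surface near $q=\infty$ and the first equation of each Painlevé system.

The coordinates, the irreducibility argument, the use of two normal forms and the idea of modification come from [AB]. Evaluating an identity at the zeros of its coefficients is familiar from the contiguity method [NY]. The formal recursion in §6 is classical [Bi].

No result of these papers is assumed. We use the Birkhoff–Grothendieck splitting theorem, cohomology and base change, and basic facts on blow-ups of surfaces.

## 2. The matrices

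Put $\varepsilon=0$ in Case V and $\varepsilon=1$ in Case VI. Call a Laurent series $f$ in $1/z$ *admissible* if $f=\varepsilon z^3+O(z^2)$. Write $\hat f=(1+1/z)f$.

The first equation in (1) says that $\hat\Delta-\lambda_1\lambda_2=O(z^{2n-2})$. Define
$$
T=\lambda_1+\lambda_2+z^{-n}(\hat\Delta-\lambda_1\lambda_2).
$$
For every admissible $f$,
$$
f\,(T-f)-\hat\Delta=-(f-\lambda_1)(f-\lambda_2)+O(z^n).
\tag{2}
$$
Indeed, the error term is exactly $(z^{-n}f-1)(\hat\Delta-\lambda_1\lambda_2)$. This is $O(1)\,O(z^2)$ in Case V and $O(z^{-1})\,O(z^4)$ in Case VI.

**Lemma.** *Every d-connection of type $\theta$ has a standard frame, and $\gamma\neq0$. A polynomial matrix in a standard frame has type $\theta$ if and only if*
$$
\begin{gathered}
\alpha,\delta\text{ are admissible},\qquad \deg\beta\le3,\qquad \deg\gamma\le1,\\
\alpha\delta-\beta\gamma=\Delta,\qquad \alpha+\hat\delta=T+O(1).
\end{gathered}
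\tag{3}
$$
*The same holds for families, locally on the base.*

*Proof.* Let $A_\infty$ be the matrix in a frame at $\infty$, and put $B=z^{-n}A_\infty$. A change of such a frame satisfies $R(z+1)=R(z)+O(z^{-2})$. So condition 2 says:

$(*)$ $\quad B$ is regular at $\infty$ and is conjugate to $\Lambda=z^{-n}\operatorname{diag}(\lambda_1,\lambda_2)$ modulo $z^{-2}$.

In particular, the off-diagonal entries of $A_\infty$ are $O(z^2)$ in both cases.

Write $L=\mathcal O(m)\oplus\mathcal O(m')$ with $m\ge m'$, and use the frame $(z^me_1,z^{m'}e_2)$ at $\infty$. Then $\det A_\infty=(1+1/z)^{-m-m'}\det A$. Comparing its two leading coefficients with those of $\lambda_1\lambda_2$ gives $\det A=\Delta$ and $m+m'=-1$. The first column of $A_\infty$ therefore has entries
$$
(1+1/z)^{-m}\alpha\qquad\text{and}\qquad z^m(z+1)^{m+1}\gamma .
$$

Suppose $\gamma=0$. Then $\alpha$ divides $\Delta$, so its roots are the $a_i$ with $i$ in some set $I$. Also, the first basis vector is an eigenvector of $B$. In a basis that diagonalizes $B$ modulo $z^{-2}$, one of its coordinates is a unit, so its eigenvalue is $\rho_j(1+d_j/z)$ modulo $z^{-2}$ for some $j$. This gives $d_j=-m-\sum_{i\in I}a_i$, contrary to (1).

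So $\gamma\ne0$. Since $\deg\gamma+2m+1\le2$ and $m\ge0$, we get $m=0$. The frame is standard, and
$$
A_\infty=\begin{pmatrix}\alpha&\beta/z\\ (z+1)\gamma&\hat\delta\end{pmatrix},\qquad \det A_\infty=\hat\Delta .
$$

It remains to translate $(*)$, given that $\det A=\Delta$. Recall that over a local ring, a $2\times 2$ matrix with characteristic polynomial $(X-x_1)(X-x_2)$ is conjugate to $\operatorname{diag}(x_1,x_2)$ if $x_1-x_2$ is a unit.

In Case V, regularity of $B$ is the first line of (3). The determinants of $B$ and $\Lambda$ already agree modulo $z^{-2}$. Their traces agree modulo $z^{-2}$ exactly when $\alpha+\hat\delta=T+O(1)$.

In Case VI, the first line of (3) says that $A_\infty=z^3+N$ with $N=N_0z^2+O(z)$. Condition $(*)$ says that, in addition, $N_0$ has eigenvalues $d_1,d_2$. Expanding $\det(z^3+N)=\hat\Delta$ gives
$$
z^3\,(T-\operatorname{tr}A_\infty)=\det N-d_1d_2z^4 .
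$$
The right side is $O(z^4)$, so $\operatorname{tr}N_0=d_1+d_2$ automatically. It is $O(z^3)$ exactly when $\det N_0=d_1d_2$. So this last condition is equivalent to $\alpha+\hat\delta=T+O(1)$.

Finally, $H^1(\mathcal End(\mathcal O\oplus\mathcal O(-1)))=0$. So in a family, a standard frame on one fibre extends over a neighbourhood in the base. The translation of $(*)$ is valid over any local $\mathbb C$-algebra. ∎

## 3. The surface: proof of (a)

We use the usual chart of a blow-up.

**(B)** *Let $f,g$ be regular functions on a smooth surface $Y$ that are local coordinates at each of their common zeros. Then $\{ft=g\}\subset Y\times\mathbb A^1_t$ is the blow-up of $Y$ at those zeros, with the proper transform of $\{f=0\}$ removed.*

### Normal forms

Scalars act trivially on $A$. Up to scalars, a change of standard frame rescales $e_2$ and then replaces $e_2$ by $e_2+\ell e_1$, where $\deg\ell\le1$. The first step rescales $\gamma$. The second fixes $\gamma$ and replaces $\alpha$ by $\alpha-\ell(z+1)\gamma$. In particular $q$ and $p$ do not depend on the frame.

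Dividing $\alpha-\varepsilon z^3$ by $\gamma$, in descending or ascending powers of $z$, gives a unique normal form with
$$
\begin{aligned}
\gamma&=z-q,&\alpha&=\varepsilon z^3+\eta&&\text{where }q\ne\infty,\\
\gamma&=1-\omega z,&\alpha&=\varepsilon z^3+\eta z^2&&\text{where }\omega=1/q\ne\infty .
\end{aligned}
$$
This works over any base, and by uniqueness the local normal forms of a family glue. So the schemes of normal forms are open charts of a scheme representing the Zariski sheafification of the moduli functor. That scheme is the coarse moduli space $M_\theta$.

Given $\alpha$, the trace condition in (3) determines the admissible polynomial $\delta$ except for its constant term $t$. Put $H=\alpha\delta-\Delta$. Identity (2) with $f=\alpha$ gives
$$
\hat H=-(\alpha-\lambda_1)(\alpha-\lambda_2)+O(z^n).
\tag{4}
$$
In particular $\deg H\le4$. The only remaining condition is that $H=\beta\gamma$ with $\deg\beta\le3$, and this determines $\beta$. So each chart is a hypersurface in $\mathbb A^3$, with equation
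$$
H(q)=0\qquad\text{or}\qquad \omega^4H(1/\omega)=0 .
$$

### The chart $q\neq\infty$

Use $y=\alpha(q)$ and $s=\delta(q)$ as coordinates in place of $\eta$ and $t$. The equation is
$$
ys=\Delta(q).
$$
Put $\Delta_-=\Delta/\Delta_+$. Where $\Delta_+(q)\ne0$, we have $p=y/\Delta_+(q)$, and the equation is $ps=\Delta_-(q)$. Where $\Delta_-(q)\ne0$, we have $p^{-1}=s/\Delta_-(q)$, and the equation is $p^{-1}y=\Delta_+(q)$. By (B), this chart is the part of $K\setminus\partial$ over $q\ne\infty$.

### The chart near $q=\infty$

We may restrict to $q\notin\{0,-1,a_1,\dots,a_{2n}\}$. Then $1+\omega$ is a unit, so the equation is $\omega^4\hat H(1/\omega)=0$. Put
$$
x=\omega^n\alpha(1/\omega)=p\prod_{i>n}(1-a_i\omega).
$$
The variable $t$ enters $H$ only through the term $t\alpha$. So by (4) the equation is
$$
\omega^{4-n}\tau=\omega^4\,(\alpha-\lambda_1)(\alpha-\lambda_2)\big|_{z=1/\omega},
$$
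where $\tau=(1+\omega)xt+G(\omega,\eta)$ for some polynomial $G$. Explicitly:
$$
\begin{aligned}
&\text{Case V:}& x&=\eta,& \omega^2\tau&=\big(x-\rho_1(1+d_1\omega)\big)\big(x-\rho_2(1+d_2\omega)\big),\\
&\text{Case VI:}& x&=1+\omega\eta,& \omega\tau&=(\eta-d_1)(\eta-d_2).
\end{aligned}
$$

The function $x$ does not vanish on this chart. For $\omega\ne0$ this follows from $\alpha(q)\delta(q)=\Delta(q)\ne0$, and for $\omega=0$ the equations give $x\in\{\rho_1,\rho_2\}$. We may therefore impose $x\neq0$, which removes $\{p=0\}$, and use $\tau$ as a coordinate in place of $t$. Over $\omega\neq 0$ the equations simply determine $\eta$ and $\tau$ from $(\omega,x)$.

In Case V, near $(\omega,x)=(0,\rho_j)$, one factor on the right is a unit. Absorbing it into $\tau$ turns the equation into
$$
x-\rho_j=\omega\xi,\qquad \xi-\rho_jd_j=\omega\tau .
$$
In Case VI the two displayed equations already have this two-step form.

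Now apply (B) twice, with $f=\omega$. The first step blows up $(0,\rho_j)$ and removes the proper transform of $\{q=\infty\}$. The second blows up the directions $x-\rho_j=\rho_jd_j\omega$ and removes the proper transforms of the $E_j$. In terms of $p$, these directions are $p-\rho_j=\rho_j\mu_j\omega$. This is the definition of $K\setminus\partial$.

On the overlap of the two charts both identifications are given by $(q,p)$, so they glue. ∎

## 4. The isomorphism: proof of (b)

Keep the rational sections of $L$ and the map $A$. Define a bundle $L'$ that equals $L$ away from $a_1,a_2,\infty$ by
$$
L'=A^{-1}(\sigma^*L)\ \text{ near }a_1,a_2,\qquad L'=z^{-1}L\ \text{ near }\infty .
\tag{5}
$$

Let $i\in\{1,2\}$. By (1), the points $a_i\pm1$ are not among the $a_k$. Near $a_i$, the map $A:L'\to\sigma^*L'$ is now an isomorphism, and the determinant of the inclusion $L\subset L'$ has a simple zero. Near $a_i-1$, the map $A$ is the composite $L'=L\cong\sigma^*L\subset\sigma^*L'$. So the simple zero has moved from $a_i$ to $a_i-1$.

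At $\infty$ the matrix is multiplied by $1+1/z$, which raises both $d_j$ by $1$. Hence $\Phi(L,A):=(L',A)$ has type $\theta'$.

The inverse construction sets $\sigma^*L=A(L')$ near $a_1-1$ and $a_2-1$, and $L=zL'$ near $\infty$. Both constructions glue bundles along isomorphisms over punctured neighbourhoods, so they apply to families and commute with base change. Thus $\Phi$ is an isomorphism of moduli spaces.

For the extension, count the blow-ups on each component of $\partial$.

- In Case V, all five components have self-intersection $-2$. This is Sakai's configuration $D_4^{(1)}$.
- In Case VI, the component $\{q=\infty\}$ has self-intersection $-1$ and meets three disjoint $(-3)$-curves. Contracting it leaves three concurrent $(-2)$-curves. This is the configuration $A_2^{(1)*}$.

Suppose $\Phi:S_\theta\dashrightarrow S_{\theta'}$ is not a morphism, and resolve it by a shortest sequence of blow-ups. By minimality the last exceptional curve is not contracted in $S_{\theta'}$. Its image is therefore a curve $C$ with $C^2\ge-1$. Since $\Phi^{-1}$ contracts $C$ and is an isomorphism on $M_{\theta'}$, the curve $C$ lies in the boundary. Then $C^2=-2$, a contradiction. The same argument applies to $\Phi^{-1}$. ∎

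## 5. The equations: proof of (c)

By (a) and (b), $M_\theta$ is irreducible, and both $(q,p)$ and $(q',p')$ are birational coordinates on it. It suffices to prove the equations at a general point.

### The exchange

Put $u=(z-a_1)(z-a_2)$ and $v=\Delta/u$. Choose $\ell$ of degree at most 1 with $\ell(a_i)=-\delta(a_i)/\gamma(a_i)$ for $i=1,2$. Since $\det A(a_i)=0$, the matrix $A(a_i)$ kills $e_2+\ell(a_i)e_1$. After replacing $e_2$ by $e_2+\ell e_1$, we therefore have polynomials $b,g$ with
$$
A=\begin{pmatrix}\alpha&ub\\ \gamma&ug\end{pmatrix},\qquad \alpha g-b\gamma=v .
\tag{6}
$$

**The pair $(e_1',e_2')=(e_2/u,\ e_1)$ is a standard frame of $L'$.** To see this, compare with (5).

- Away from $a_1,a_2,\infty$ it is a frame of $L=L'$.
- The map $A$ sends it to the columns of $\left(\begin{smallmatrix}b&\alpha\\ g&\gamma\end{smallmatrix}\right)$. This matrix has determinant $-v$, so it is invertible at $a_1$ and $a_2$.
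- At $\infty$, the pair $(e_1',e_2'/z)=(e_2/u,\ e_1/z)$ is a frame of $z^{-1}L$.

In this frame the matrix is
$$
A'=\begin{pmatrix}u(z+1)\,g&u(z+1)\,\gamma\\ b&\alpha\end{pmatrix}.
$$
So $q'$ is the zero of $b$. Setting $z=q$ in (6), and reading $p'$ from $A'$, we get
$$
p\,g(q)=\frac{v(q)}{\Delta_+(q)},\qquad p'=\frac{u(q'+1)\,g(q')}{\Delta_+(q')} .
\tag{7}
$$

### Case V

Here $g$ is constant. The first formula in (7) gives $g=\rho_1\rho_2/p$, and the second is then the second equation of (dPV).

Take $f=p\Delta_+$, so that $fg=v$. By (6), $\alpha-f=b\gamma/g$ is a constant multiple of $(z-q)(z-q')$. Also $f\hat\delta=\hat\Delta$, so (2) and the trace condition give
$$
f\,(\alpha-f)=-(f-\lambda_1)(f-\lambda_2)+O(z^2).
$$
Divide by $\Delta_+^2$. For some constant $c$,
$$
c\,\frac{(z-q)(z-q')}{(z-a_3)(z-a_4)}=\prod_{j=1,2}\Big(p-\rho_j-\frac{\rho_j\mu_j}{z}\Big)+O(z^{-2}).
$$
On each side, take the ratio of the coefficient of $1/z$ to the constant term:
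$$
a_3+a_4-q-q'=-\sum_{j=1,2}\frac{\rho_j\mu_j}{p-\rho_j}.
$$
This is the first equation of (dPV).

### Case VI

Here $g=z+r$ for some number $r$, and the first formula in (7) says
$$
p\,(q+r)=q-a_3 .
\tag{8}
$$
Hence $p\,g(q')=(p-1)(q'-q)+q'-a_3$. The second formula in (7) is now the second equation of (dPVI).

Take $f=\hat\delta=z^3+(r+1-a_1-a_2)z^2+O(z)$ in (2). The left side is $(1+1/z)\,ub\gamma+O(z^3)$, and $f-\lambda_j=(r-k_j)z^2+O(z)$. Comparing the coefficients of $z^4$ gives
$$
b\gamma=-(r-k_1)(r-k_2)(z-q)(z-q').
$$
Now set $z=-r$ in (6):
$$
(q+r)(q'+r)=\frac{(r+a_3)(r+a_4)(r+a_5)(r+a_6)}{(r-k_1)(r-k_2)} .
\tag{9}
$$

This is the first equation of (dPVI) in its known factored form. To recover the stated form, note that $r+a_3=(1-p)(q+r)$ by (8). Also $k_1+k_2+a_4+a_5+a_6=a_1+a_2-a_3-1$ by (1). Partial fractions in $r$ therefore turn (9) into
$$
q'=-pr+(1-p)(a_1+a_2-a_3-1)+\sum_{j=1,2}\frac{(1-p)\,c_j}{r-k_j}.
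$$
Substituting $pr=(1-p)q-a_3$ gives the first equation of (dPVI). ∎

## 6. Uniqueness and formal frames: proof of (d)

Write $\Lambda=P(1+D/z)$, where $P=\operatorname{diag}(\rho_1,\rho_2)$ and $D=\operatorname{diag}(d_1,d_2)$. Let $B$ and $\tilde B$ both be of the form $\Lambda+O(z^{-2})$. For a constant matrix $X$ and $m\in\mathbb Z$,
$$
BXz^{-m}-(z+1)^{-m}X\tilde B=z^{-m}[P,X]+z^{-m-1}\varphi_m(X)+O(z^{-m-2}),
\tag{10}
$$
where $\varphi_m(X)=[PD,X]+mXP$.

Let $Z$ be the centralizer of $P$. It consists of the diagonal matrices in Case V and of all matrices in Case VI. In both cases $\mathrm{Mat}_2=Z\oplus[P,\mathrm{Mat}_2]$. The eigenvalues of $\varphi_m$ on $Z$ are $m\rho_j$ in Case V, and $m$ and $m\pm(d_1-d_2)$ in Case VI. So without resonance, $\varphi_m$ is an automorphism of $Z$ for every $m\ne0$.

**Formal frames.** Suppose $B=\Lambda+O(z^{-k})$ with $k\ge2$, and apply (10) with $\tilde B=B$. A change of frame $1+Xz^{-k}$ removes the part of the $z^{-k}$ coefficient that lies in $[P,\mathrm{Mat}_2]$. A change $1+Xz^{1-k}$ with $X\in Z$ removes the rest. The product of these changes over all $k$ converges formally and takes $B$ to $\Lambda$. The converse follows by truncating a formal frame.

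**Uniqueness.** Let $R$ be a rational isomorphism between two d-connections of the same type, so that $A(z)R(z)=R(z+1)\tilde A(z)$. We show that $R$ is regular and invertible everywhere.

If $z_0\in\mathbb C$ is not a zero of $\det A$, then $R$ is regular and invertible at $z_0$ if and only if it is so at $z_0+1$. It has this property far out in both directions along every coset of $\mathbb Z$. Each coset contains at most one zero of $\det A$. So $R$ is regular and invertible on all of $\mathbb C$.

At $\infty$, use frames as in condition 2 and write $R=Xz^{-m}+Yz^{-m-1}+\cdots$ with $X\ne0$. By (10), $X\in Z$ and $\varphi_m(X)+[P,Y]=0$. Hence $\varphi_m(X)=0$, which forces $m=0$. The same holds for $R^{-1}$, so $R$ is an isomorphism of bundles. ∎

**Remark 1 (other shifts).** The construction of §4 can move any single $a_i$ by $\pm1$. Multiplying the $j$-th vector of a formal diagonalizing frame by $z^{\mp1}$ moves $d_j$ by $\pm1$. Neither these moves nor the proof of (d) use the first equation in (1). So for nonresonant $\theta$, every integral shift of the $a_i$ and $d_j$ is realized by a unique modification. This is the isomonodromy proposition in the introduction of [AB].

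**Remark 2 (resonance).** Both assertions of (d) can fail in Case VI with $d_1=d_2+1$.

*Formal frames.* Take a point of $M_\theta$ with $\omega=0$ and $\eta=d_1$. The $1/z$ coefficient of $B$ is upper triangular with diagonal $(d_1,d_2)$, and $B_{21}=z^{-2}+z^{-3}$. A formal diagonalizing frame would contain a vector proportional to
$$
w=\big(1+O(z^{-1}),\ cz^{-1}+O(z^{-2})\big)^{\mathsf T},\qquad B(z)w(z)=(1+d_1/z)\,w(z+1).
$$
The $z^{-2}$ coefficient of the second row gives $1+d_2c=(d_1-1)c$, which is impossible. So with the exact formal definition, the map in (a) would miss a curve.

*Uniqueness.* Take very general $a_i$ and $d_2=-\frac12\sum_i a_i$, so that (1) holds. Completing the square gives $\Delta=F^2-h_1h_2$, where $F$ is a monic cubic and $h_1,h_2$ are linear with distinct zeros. The matrices
$$
\begin{pmatrix}F&h_1\\ h_2&F\end{pmatrix},\qquad\begin{pmatrix}F&h_2\\ h_1&F\end{pmatrix}
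$$
both have type $\theta$, because $N_0$ is triangular with diagonal $(d_2,d_2+1)$. They are conjugate by a constant matrix, hence rationally isomorphic. But they have different values of $q$, so they are different points of $M_\theta$. Their images under $\Phi$ are then distinct and rationally isomorphic.
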